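\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}}

\begin{document}

\title{A sharp threshold for cycle types of complete mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a finite field of odd characteristic $p$, and let $\sigma$ be a permutation of $K$ without $2$-cycles that is a product of $t$, but not of fewer, transpositions. We show that $\sigma$ has the cycle type of a complete mapping of $K$ if $t\geq(1+C/\log\log p)\log_2p$, where $C$ is an absolute constant, and that it does not if $0<t<\log_2p$. In particular, the least number of points moved by a nontrivial complete mapping of $K$ is asymptotic to $\log_2p$.
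\end{abstract}

\section{Introduction}

\subsection{Background and main results}

A permutation $f$ of the finite field $\F_q$ is a \emph{complete mapping} if $x\mapsto f(x)+x$ is bijective too. The \emph{cycle type} of a permutation with $k_\ell$ cycles of length $\ell$ is the monomial $x_1^{k_1}x_2^{k_2}\cdots x_q^{k_q}$. We are interested in the cycle types that complete mappings of $\F_q$ can have when $q$ is a power of an odd prime $p$. Two restrictions are known:
\begin{enumerate}
\item There are no $2$-cycles, as $f(x)+x$ would take the same value at both points of such a cycle.
\item A complete mapping of $\F_p$ other than the identity moves at least $\log_2p+1$ points. Cavenagh, Donovan and Demirkale \cite[Section 6]{CDD} proved this in the language of transversals of Latin squares.
\end{enumerate}
The existence results closest to our topic are these:
\begin{enumerate}
\item The type $x_q$ occurs, by work of Beals, Gallian, Headley and Jungreis \cite{BGHJ}. Bors and Wang obtained further types from cyclotomic mappings in \cite{BWa}.
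\item The main theorem of Bors and Wang's paper \cite{BWb} lifts a complete mapping of $\F_p^t$ to $\F_p^{d+t}$, replacing each cycle by a blown-up cycle type of an affine permutation of $\F_p^d$. This yields, for instance, all types whose cycle lengths are powers of $p$. The method needs a proper nonzero subspace, and so does not apply to prime fields.
\item Adapting a dissection of Szabados \cite{Sza}, the authors of \cite{CDD} found a nontrivial complete mapping of $\F_p$ moving $O(\log p)$ points. Its cycle type is not prescribed.
\item For the related class of orthomorphisms, where $f(x)-x$ is bijective, M\"uyesser \cite{Muy} realized the types $x_1x_\ell^{(q-1)/\ell}$ with $\ell\geq2$ for large $q$, as part of a theorem on abelian groups that builds on his work with Pokrovskiy \cite{MP}.
\end{enumerate}
We show that no algebraic structure is required of the cycle type. Outside a narrow window, its occurrence is decided by a single parameter.

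\begin{notation}
For a cycle type $\gamma=x_1^{k_1}\cdots x_q^{k_q}$, set $\|\gamma\|:=\sum_\ell(\ell-1)k_\ell$. This is the least number of transpositions whose product has type $\gamma$.
\end{notation}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $q$ be a power of an odd prime $p$, and let $\gamma$ be the cycle type of a permutation of $\F_q$ without $2$-cycles.
\begin{enumerate}
\item If $0<\|\gamma\|<\log_2p$, then no complete mapping of $\F_q$ has cycle type $\gamma$.
\item If $\|\gamma\|\geq\bigl(1+\frac{C}{\log\log p}\bigr)\log_2p$, then some complete mapping of $\F_q$ has cycle type $\gamma$.
\end{enumerate}
\end{theorem}

The threshold does not depend on the degree of $\F_q$ over $\F_p$. Thus, in each odd characteristic, only finitely many lists of nontrivial cycle lengths are left undecided. We note two consequences in terms of moved points.

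\begin{corollary}\label{cor}
Let $q$ be a power of the prime $p$. The following hold as $p\to\infty$, uniformly in $q$.
\begin{enumerate}
\item The least number of points moved by a nontrivial complete mapping of $\F_q$ is $(1+o(1))\log_2p$.
\item The least $m$ such that complete mappings of $\F_q$ realize all cycle types that have no $2$-cycles and move at least $m$ points is $(\frac32+o(1))\log_2p$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor} using Theorem \ref{main}]
If $\gamma$ has no $2$-cycles and moves $m>0$ points, then $\frac23m\leq\|\gamma\|\leq m-1$. The upper bound is attained by a single cycle, and the lower bound by products of $3$-cycles.
\end{proof}

Statement (1) shows that the lower bound of \cite{CDD} is asymptotically sharp.

\subsection{Some notation used in this paper}

Logarithms without a base are natural. Implied constants are absolute, and ``bounded'' means $O(1)$. The letter $H$ always denotes a disjoint union of cycles of length at least $3$. We write $|H|$ for its number of vertices, and $\|H\|$ for $|H|$ minus its number of cycles.

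\subsection{Overview of this paper}

Section \ref{sec2} translates the problem into one on graph labelings and contains the obstruction behind Theorem \ref{main}(1). In Section \ref{sec3}, we introduce linear circuits whose fixed vectors give such labelings. They are used in Section \ref{sec4}, the core of the paper, for types that move at most $q/\log^2q$ points. The other types are treated by absorption in Section \ref{sec5}. The results are combined in Section \ref{sec6}, and Section \ref{sec7} discusses what is left open.

\section{Midpoint labelings}\label{sec2}

\begin{definition}
If the ends of an edge have labels $u,v\in\F_q$, then its \emph{midpoint} is $(u+v)/2$. A labeling of the vertices of $H$ is \emph{balanced} if the multiset of midpoints equals the multiset of labels. A \emph{midpoint labeling} is an injective balanced labeling.
\end{definition}

A permutation $f$ is complete if and only if $x\mapsto(x+f(x))/2$ permutes the points moved by $f$. Hence a type $\gamma$ without $2$-cycles occurs for a complete mapping of $\F_q$ if and only if the graph $H$ formed by its nontrivial cycles has a midpoint labeling in $\F_q$. Note that $\|H\|=\|\gamma\|$. The next proof refines the determinant argument of \cite{CDD} by extracting a power of $2$.

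\begin{proposition}\label{lower}
If $H$ is nonempty and has a midpoint labeling in $\F_q$, then $p\leq2^{\|H\|}$.
\end{proposition}

\begin{proof}
Let $f$ be a corresponding complete mapping, and set $\sigma(x):=(x+f(x))/2$. Let $X$ be an orbit of $\langle f,\sigma\rangle$ on the moved points, say with $m$ elements and $c$ cycles of $f$. The arcs $\sigma(x)\to x$ and $\sigma(x)\to f(x)$ form a connected digraph on $X$ with all in- and out-degrees equal to $2$, which is therefore strongly connected. By the matrix-tree theorem, a principal minor $\tau$ of order $m-1$ of its Laplacian counts the spanning trees directed towards a given vertex. So $1\leq\tau\leq2^{m-1}$.

Over $\F_q$, the Laplacian annihilates the constants and the inclusion $X\to\F_q$, whence $p\mid\tau$. Modulo $2$, its rows are the indicator vectors of the sets $\{x,f(x)\}$, so its rank is $m-c$, whence $2^{c-1}\mid\tau$. It follows that $p\leq2^{m-c}\leq2^{\|H\|}$.
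\end{proof}

\section{Averaging circuits}\label{sec3}

In this section and the next, $p$ is a sufficiently large prime, and
\[
L:=\log_2p,\qquad k:=\lceil L^{1/100}\rceil.
\]
We often use that a nonzero rational number with numerator and denominator at most $2^{o(L)}$ in absolute value is nonzero modulo $p$.

\subsection{Gates}

A \emph{state} is a vector $(s,y,w_1,\ldots,w_W)$ over $\Q$ or $\F_p$. We call the coordinates $s,y$ the \emph{ends} and the others the \emph{wires}. The ends hold the labels of the two end vertices of an unfinished cycle, and the wires hold midpoints that have yet to be used as labels. A \emph{gate} is one of the following linear maps. Each involves three coordinates and creates some labeled vertices and some edges.
\begin{itemize}
\item $A:(s,y,w)\mapsto(s,w,\frac{y+w}2)$. It creates a vertex labeled $w$ and joins it to $y$.
\item $B:(s,y,w)\mapsto(s',w,\frac{y+z}2)$, where $s'=\frac{2s+w}3$ and $z=\frac{s+2w}3$. It closes the current cycle by a vertex labeled $z$, and starts a new one with an edge whose ends are labeled $s'$ and $w$. Note that $\frac{s+z}2=s'$ and $\frac{s'+w}2=z$.
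\item $M_\ell$, for $3\leq\ell\leq k$, acts on three wires by
\[
(z,v_1,v_2)\mapsto(o_1,o_2,o_3):=\Bigl(\frac{z+v_1}2,\ v_\ell,\ \frac{z+v_{\ell-1}}2\Bigr),\quad\text{where }v_{i+2}:=\frac{v_i+v_{i+1}}2.
\]
It creates an $\ell$-cycle with labels $z,v_1,\ldots,v_{\ell-1}$.
\end{itemize}
A \emph{circuit} is a sequence of gates, between which the wires may be permuted and the ends swapped. Its \emph{size} is the number of vertices it creates.

Every gate is a stochastic matrix over $\Z[1/6]$ that preserves $\mu:=\frac{s+y}2+\sum w_i$. The determinants of $A$, $B$ and $M_\ell$ are, up to sign, $1/2$, $1/3$ and $(1-(-1/2)^{\ell-2})/6$. Thus circuits are invertible over both $\Q$ and $\F_p$, and
\begin{equation}\label{val}
\det M_\ell\text{ has $2$-adic valuation }-(\ell-1).
\end{equation}

\begin{lemma}\label{basic}
Consider a circuit of size $S$.
\begin{enumerate}
\item Over $\Q$, its labels are pairwise distinct convex combinations of the coordinates of the initial state, with coefficients in $6^{-O(S)}\Z$.
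\item Suppose that its gates $A$ and $B$ spell the word $BA^{\ell_1-3}\cdots BA^{\ell_t-3}$. Then each state fixed by the circuit gives a balanced labeling of the graph with cycles of lengths $\ell_1,\ldots,\ell_t$ and an additional $\ell$-cycle for each gate $M_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For statement (1): Only distinctness needs a proof. The current coordinates, viewed as linear forms in the initial ones, are the vertices of a simplex. Let $\Delta$ be this simplex without the closed edge $[s,y]$. It suffices to see that each gate replaces $\Delta$ by a subset $\Delta'$ and creates distinct labels in $\Delta\setminus\Delta'$.

For $A$ and $B$, the labels are distinct points of $(s,w]$ and lie between the new ends. The new simplex is disjoint from $[s,y]$ for $B$, and for $A$ it meets $[s,y]$ only in $s$, which remains an end. For $M_\ell$, the $v_i$ are distinct points of $[v_1,v_2]$. The new simplex meets this segment only in $v_\ell$ and does not contain $z$.

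For statement (2): Let the first gate $B$ close the last cycle. For each gate, the incoming wires and the new midpoints form the same multiset as the outgoing wires and the new labels. Now sum over all gates.
\end{proof}

\subsection{Signals and moves}

From now on, the word in Lemma \ref{basic}(2) is prescribed, and we call it the \emph{tape}. We assume one of the following:
\begin{itemize}
\item[(a)] all $\ell_i$ are at least $8$; or
\item[(b)] there is a stock of gates $M_\ell$ for one fixed $\ell\leq7$.
\end{itemize}
In Section \ref{sec4}, we will make sure that neither the tape nor the stock runs out.

We declare $100$ wires to be \emph{spare} and group the others into ordered pairs. The \emph{signal} of a pair $(u,v)$ is $u-v$; it can be negated by swapping the two wires. Two pairs may temporarily be replaced by a further spare wire and a triple $(u,v,w)$, with signals $u-w$ and $v-w$. An \emph{idle step} applies the next letter of the tape to a spare wire.

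\begin{lemma}\label{moves}
Each of the following \emph{moves} is carried out by a circuit of bounded size that involves only the wires concerned, the ends, and at most $30$ spare wires.
\begin{enumerate}
\item \emph{Halving}: a pair $(u,v)$ becomes $(\frac{u+g}2,\frac{v+g}2)$, where $g$ is an average of spare wires.
\item \emph{Addition}: the signals $(\sigma,\tau)$ of two pairs become $(\sigma/4,(\sigma+\tau)/4)$.
\item \emph{Fusion} and \emph{fission}: two pairs become a triple, and vice versa. The two signals are transformed by a nonsingular matrix over $\Z[1/2]$ from a fixed finite list.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), make idle steps until the next five letters are $A$. Applying $A$ successively to wires with values $w_0,w_1,\ldots$ puts the values $m_i:=(w_i+w_{i+1})/2$ on wires. Use the following table, in which unlisted wires are spare. For addition, halve both pairs afterwards.
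\[
\begin{array}{l|l|l}
&\text{before}&\text{after}\\\hline
\text{halving}&(w_0,w_2)&(m_0,m_1)\\
\text{addition}&(w_1,w_3),(w_0,w_4)&(m_1,m_2),(m_0,m_3)\\
\text{fusion}&(w_0,w_2),(w_1,w_3)&(m_0,m_1,m_2)\\
\text{fission}&(w_0,w_2,w_4)&(m_0,m_1),(m_2,m_3)
\end{array}
\]

Now assume (b), and let $*$ stand for spare wires. For halving, apply $M_\ell$ to $(*,*,u)$, so that $o_2+o_3=u+o_1$. Then apply it to $(o_2,o_3,*)$ and $(o_1,v,*)$, and pair the first outputs of these two gates. For the fission of $(u,v,w)$, apply $M_\ell$ to $(*,u,v)$ and form the pairs $(o_1,o_3)$ and $(o_2,w)$.

The other two moves are easier to describe by pulling back linear forms. For multisets $X,Y$, write $Y\to X$ if, for a suitable circuit, a form with coefficients $Y$ on the outgoing wires equals a form with coefficients $X$ on the incoming wires. Zero coefficients are omitted. Since $o_1+o_2+o_3=z+v_1+v_2$, one gate gives
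\begin{equation}\label{rule}
\{a,a,b\}\to\{a,\tfrac{a+b}2,\tfrac{a+b}2\}.
\end{equation}
Special cases are $\{b\}\to\{b/2,b/2\}$, which we call splitting, and $\{a,a,-a\}\to\{a\}$. With $[a]:=\{a,-a\}$, we get $[a]\to[a/2][a/2]$ and $[a][a]\to[a]$. For indeterminates $a,b$, it follows that
\[
[a][b]\to[\tfrac a2][\tfrac a2][\tfrac b2]\to[\tfrac a2][\tfrac{a+b}4][\tfrac{a+b}4]\to[\tfrac a4][\tfrac{a+b}4].
\]
Comparing coefficients of $a$ and $b$ shows that this is an addition.

Finally, let $X=\{a,b,c\}$ with $c=-a-b$. Applying (\ref{rule}) to $\{a,a,c\}$ and splitting one $b$ leads to $XX\to X[b/2]$. Applying it to $\{b,b,c\}$ and splitting $a$ leads to $X[b]\to[a/2][b]$. As $X\to\frac X2\frac X2$, we obtain
\[
X\to\tfrac X2[\tfrac b4]\to\tfrac X4[\tfrac b4][\tfrac b8]\to[\tfrac a8][\tfrac b4][\tfrac b8]\to[\tfrac a8][\tfrac b8],
\]
which is a fusion.
\end{proof}

\begin{lemma}\label{stir}
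There is a sequence of $O(W)$ halvings and idle steps, called a \emph{stir}, that divides all signals by $4$ and whose matrix has only positive entries.
\end{lemma}

\begin{proof}
Consider nonnegative rational states. Idle steps keep $s$ positive if it is positive. If $y$ or a spare wire $w$ is positive, then two idle steps on $w$ make both positive. Go twice through all spare wires, making two idle steps on each. Do this three times, swapping the ends in between, and call the result a sweep. If some end or spare wire is positive before a sweep, then all of them are afterwards.

Now go twice through all pairs and halve them, with a sweep before and after each halving. Half of the mass $\mu$ of a pair passes to the ends and spare wires when the pair is halved. So, if the state is nonzero, these are all positive after the first round, and the second round makes all pairs positive.
\end{proof}

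\subsection{Randomizers}

The next lemma will be used to make labels distinct. Assume that $k\leq W\leq k^2$, single out four pairs with signals $x_1,x_2,a_1,a_2$, and let $U$ be the space of states on which these signals and $\mu$ vanish.

\begin{lemma}\label{random}
There is a family of circuits $R_\epsilon$ of size $O(W^4)$, called a \emph{randomizer}, with the following properties. It is indexed by sign vectors $\epsilon$, and its members consist of the same moves and idle steps up to swaps of wires.
\begin{enumerate}
\item $R_\epsilon$ multiplies each of $x_1,x_2,a_1,a_2$ by a power of $1/2$. Neither these powers nor the restriction of $R_\epsilon$ to $U$ depend on $\epsilon$.
\item Over $\F_p$, let $z$ be a state with $x_1(z)a_1(z)\neq0$, and let $\phi$ be a nonzero linear form on $U$. For uniformly random $\epsilon$, the element $\phi(R_\epsilon z-R_+z)$ takes each value with probability at most $L^{-3}$. Here $+$ denotes the all-one vector.
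\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{injection} $I_\epsilon$ has a source $\sigma\in\{x_1,a_1\}$ and a target, which is either one of the pairs not singled out or a pair of spare wires. It multiplies $\sigma$ by $\epsilon=\pm1$, adds it to the target, and multiplies $\sigma$ by $\epsilon$ again. As $I_+$ and $I_-$ agree where $\sigma=0$, we have
\[
I_\epsilon z=I_+z+(\epsilon-1)\sigma(z)v
\]
for a vector $v\in U$. For both $v$ and $I_+^{-1}v$, the signal of the target is nonzero and all other signals are zero. We transport $v$ to other moments in time by means of the circuit.

\emph{Claim: For either source, there is a circuit of size $O(W)$ whose injection vectors, transported to a common moment, span $U$ over $\Q$.}

Let $f$ be a rational form in the current state that does not vanish on $U$. It suffices to find a circuit $D$ made of permutations and at most two halvings or idle steps, followed by an injection, such that $f_D:=f\circ D^{-1}$ does not vanish at $I_+^{-1}v$. Indeed, the span can then be enlarged one dimension at a time. Suppose that there is no such $D$.

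For a spare target, $I_+^{-1}v$ is not constant on the spare wires, and these may be permuted before the injection. So each $f_D$ has the same coefficient at all spare wires. After subtracting a multiple of $\mu$ from $f$, this coefficient is $0$ for every $D$, because $D$ leaves some spare wire untouched.

An idle step sends the unit vector at $y$ to a multiple of the unit vector at a spare wire, and the ends may be swapped beforehand. Hence $f_D$ also has coefficient $0$ at both ends if $D$ is empty or a single halving. Let $D$ halve a pair with indicator vector $e$. Modulo the ends and spare wires, $D$ maps both $e$ and the unit vector at some spare wire to positive multiples of $e$. Thus $f_D(e)=0$ and $f(e)=0$. This shows that $f$ is a combination of signals. The injections into pairs show that only $x_1,x_2,a_1,a_2$ occur in it. So $f$ vanishes on $U$, a contradiction. The Claim follows.

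Let $R_\epsilon$ consist of $n:=\lceil\log^3L\rceil$ rounds. Each round comprises a circuit from the Claim with source $x_1$, one with source $a_1$, and $W^3$ halvings of $x_1$. Statement (1) is clear, and
\[
R_\epsilon z-R_+z=\sum_j(\epsilon_j-1)\sigma_j(z)v_j.
\]
Here $\sigma_j$ is the source of the $j$-th injection. The vector $v_j\in U$ is the vector of that injection, transported to the end and multiplied by the factor that $\sigma_j$ has acquired before the injection.

Consider those sums $\sum\delta_jv_j$ with $\delta_j\in\{0,\pm1\}$ whose reductions modulo $p$ lie in $\ker\phi$. All their minors have numerators and denominators at most $2^{O(W^5)}$, so they have the same rank over $\Q$ and $\F_p$. Hence some nonzero rational form $\psi$ on $U$ annihilates them all.

Let $m_i$ and $m_i'$ be the maxima of $|\psi(v_j)|$ over the injections in round $i$ with source $x_1$ and $a_1$ respectively. At the moment between these two groups of injections, let $\psi_i$ be the pullback of $\psi$, and let $\chi_i,\chi_i'$ be the factors acquired by $x_1,a_1$. The injection vectors of either group, transported to this moment, span $U$. Their entries and a common denominator are at most $2^{O(W)}$. By Cramer's rule,
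\[
\log_2m_i=\log_2(\chi_i\|\psi_i\|)+O(W^2),\qquad\log_2m_i'=\log_2(\chi_i'\|\psi_i\|)+O(W^2).
\]
So $\log_2(m_i/m_i')$ drops by $W^3-O(W^2)$ in each round, and the $n$ pairs $(\lfloor\log_2m_i\rfloor,\lfloor\log_2m_i'\rfloor)$ are distinct. For one of the two sources, we can therefore select at least $\sqrt n/2$ injections for which any two of the numbers $|\psi(v_j)|$ differ by a factor greater than $2$. No nontrivial $\{0,\pm1\}$-combination of these numbers vanishes. If all other signs are fixed, then distinct choices of the selected signs thus give distinct values of $\phi(R_\epsilon z-R_+z)$. Since $2^{-\sqrt n/2}\leq L^{-3}$, statement (2) follows.
\end{proof}

\section{Graphs with few vertices}\label{sec4}

\begin{proposition}\label{small}
There is an absolute constant $C_1$ such that for all large primes $p$, every $H$ with $|H|\leq11L$ and $\|H\|\geq L+C_1L/\log L$ has a midpoint labeling in $\F_p$.
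\end{proposition}

The idea is to spend almost all of $H$ on multiplying two signals by matrices with large denominators. Integer multiples of the intermediate results are collected in registers. Once the denominators have passed $p$, the total can be made equal to any residue, and this allows us to close the circuit. The registers absorb about $\log k$ bits per move, because multiplication by the digits is deferred to the end, as in Yao's method for evaluating powers \cite{Yao}.

\begin{proof}
\step{Step 1: Distributing the cycles}
Let $G:=\lceil C_0L/\log L\rceil$ for a large constant $C_0$. List the cycles of $H$ by decreasing length. Form the tape from the shortest initial part of the list that contains all cycles longer than $k$ and yields at least $G$ letters. If (a) fails, then the tape accounts for $O(G)$ vertices and all other cycles have length at most $7$. We then set aside $G$ of them, all of the same length, as the stock in (b).

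Divide the remaining cycles into $O(L/k)$ groups, each of total length at most $2k$. Two pairs carry the column vector $x=(x_1,x_2)$ of signals, on which we will run the following \emph{multipliers}.
\begin{itemize}
\item For each group, fuse the two pairs, apply to the triple one gate $M_\ell$ for each $\ell$-cycle of the group, and carry out a fission.
\item After these, use the following as long as more than $G+2k$ letters of the tape remain. (This can happen only if all cycles on the tape are longer than $k$.) Make idle steps until the next four letters are $A$. Apply $A$ to the two wires of $x_1$, then $j$ more times to the second wire, then to a spare wire, and then to the second wire again. Here $j\leq k$ is as large as the current run of letters $A$ permits. The last two wires form a pair with signal $\pm2^{-j-2}x_1$.
\item Finally, add between $1$ and $k$ empty multipliers, so that $k$ divides the total number $r$ of multipliers.
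\end{itemize}
A multiplier of the second kind has $j=k$ or finishes a run, so $r=O(L/k)$. We call the gates $M_\ell$ of the groups and the $j$ repeated gates $A$ the \emph{bulk gates}. They act trivially if $x=0$.

\step{Step 2: The main stage}
Set $T:=\lceil4k/\log_2k\rceil$. A \emph{slot} is a tuple $(\nu,\kappa,t,\pm)$ with $\nu,\kappa\in\{1,2\}$ and $0\leq t<T$. Order the slots. For each slot, introduce $3k$ pairs, called \emph{registers} of class $\nu$, with \emph{weights}
\[
\pm jk^t4^n\qquad(1\leq j\leq3k),
\]
where $n$ is the number of earlier slots with the same $\kappa$. Each class gets two further registers, of weights $1$ and $2^{k^3}$. These are all our pairs, so $W=\Theta(kT)$ and $k\leq W\leq k^2$. Let $a_\nu$ be the weighted sum of the signals of the registers of class $\nu$, and set $a:=(a_1,a_2)$.

The main stage consists of $r$ \emph{blocks}. The $i$-th block goes through the slots, adding $x_\kappa$ to one register of each, and then runs the $i$-th multiplier. An \emph{epoch} consists of $k$ consecutive blocks, during which no register is used twice. At the end of each epoch, we halve $x_1$, $x_2$ and all unused registers twice, and then we stir.

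We may prescribe \emph{digits}, that is, row vectors $d_{\nu,i}\in\Z^2$ with entries of absolute value below $2^{4k}$. Write the $\kappa$-th entry of $d_{\nu,i}$ as $\sum_{t<T}e_tk^t$ with $|e_t|<k$. In block $i$, use the $j$-th register of $(\nu,\kappa,t,+)$ and the $j'$-th register of $(\nu,\kappa,t,-)$, where $j-j'=e_t$. There are more than $2k$ such pairs $(j,j')$, and earlier blocks of the epoch rule out fewer than $2k$.

Block $i$ acts on $x$ by a matrix $\Theta_i$ with entries in $2^{-3k}\Z$, which is invertible modulo $p$. Since circuits are stochastic, $\Theta_i$ does not increase the maximum norm: consider the state with pairs $(x_\kappa/2,-x_\kappa/2)$ and zeros elsewhere. Set $P_i:=\Theta_i\cdots\Theta_1$, with $P_0$ the identity. If initially $(x,a)=(\xi,\alpha)$, then after $e$ epochs
\begin{equation}\label{epoch}
x=16^{-e}P_{ek}\xi,\qquad a_\nu=16^{-e}\Bigl(\alpha_\nu+\sum_{i\leq ek}d_{\nu,i}P_{i-1}\xi\Bigr).
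\end{equation}

\step{Step 3: The closing stage and the final stage}
By one addition and $O(W)$ halvings, we can apply any elementary matrix $e_{ij}(\pm1)$ to the vector of all signals, up to a common factor $1/4$. The identity
\[
e_{ij}(bc+d)=[e_{il}(b),e_{lj}(c)]\,e_{ij}(d)
\]
halves the number of binary digits of the parameter at the cost of five factors. So $e_{ij}(w)$ is a product of $O(k^9)$ such matrices if $|w|\leq2^{k^3}$. Hence $O(k^{13})$ moves put $a_1,a_2$ into the registers of weight $1$, up to a common power of $1/4$ on all signals.

The \emph{closing stage} makes this change of basis, runs three randomizers, swaps the pairs of $x_\nu$ and $a_\nu$ for $\nu=1,2$, and makes the inverse change of basis. It has size $O(k^{13})$ and acts by $(x,a)\mapsto(D_1a,D_2x)$. Here $D_1,D_2$ are diagonal, with diagonal entries of the form $2^{-j}$, where $0\leq j=O(k^{13})$.

The \emph{final stage} contains $n_0$ stirs, where $n_0\in\{k^{70},2k^{70},3k^{70}\}$ is chosen below. It multiplies all signals by $\theta:=4^{-n_0}$.

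So far, we have used $O(rT+k^{72})=O(L/\log L)$ gates other than bulk gates, with a constant independent of $C_0$. So the tape and the stock suffice if $C_0$ is large. What is left of them amounts to $O(G)$ gates, which we apply to spare wires during the final stage. We spread them so that $O(k^{30})$ lie between any two consecutive stirs, and $O(k^2)$ after the last one.

By Lemma \ref{basic}(2), every fixed state of the whole circuit gives a balanced labeling of $H$. The digits affect only the wires on which the gates act, so $\Theta_i$, $D_1$ and $D_2$ are independent of the digits, as well as of $n_0$ and the signs.

\step{Step 4: Choosing the digits}
Consider the lattice $\Lambda:=\sum_{i=1}^r\Z^2P_{i-1}$ of row vectors. It contains $\Z^2$ with an index $N$ that is a power of $2$, and $N\det P_{r-1}$ is a nonzero integer. All but $O(L/\log L)$ vertices of $H$ are created by bulk gates. By (\ref{val}) and Step 1, the $2$-adic valuation of $\det P_{r-1}$ is thus at most $-\|H\|+O(L/\log L)$. Hence $N\geq10p$ if $C_1$ is large.

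Every $\lambda\in\Lambda$ of Euclidean length at most $2$ equals $\sum d_iP_{i-1}$ for suitable digits $d_i$. Indeed, $2^{3k}\Theta_{i-1}$ is integral, so we can reduce $d_r,\ldots,d_2$ in turn modulo $2^{3k}$, carrying into the preceding term. The entries of $d_1$ are then at most $2+2r\cdot2^{3k}<2^{4k}$ in absolute value.

Let $b_1,b_2$ be a reduced basis of $\Lambda$, so that $|b_1|\leq|b_2|\leq1$ and $|b_1||b_2|\leq2/(\sqrt3N)$. The integers $N_i:=\lfloor1/|b_i|\rfloor$ satisfy $N_1N_2\geq2p$ and $N_1\geq\sqrt p$. For an integer $\tau\in[N_1/2,N_1]$, define $\xi\in\F_p^2$ by $b_1\xi=1$ and $b_2\xi=\tau$. The numbers $t_1+t_2\tau$ with $0\leq t_i\leq N_i$ cover all residues modulo $p$. Therefore,
\begin{equation}\label{onto}
\{\lambda\xi:\lambda\in\Lambda,\ |\lambda|\leq2\}=\F_p
\end{equation}
for at least $\sqrt p/2$ pairwise non-proportional vectors $\xi$.

Set $Q:=16^{-r/k}P_r$ and $Z:=2^{k^{40}}$. Call an integer vector \emph{small} if it is nonzero and its entries are at most $Z$ in absolute value. We can choose $n_0$ such that $f+\theta cD_2Q\not\equiv0\pmod p$ for all small $(f,c)\in\Z^2\times\Z^2$. Otherwise, take a counterexample $(f_i,c_i)$ for each $n_0=ik^{70}$, and note that $f_i\neq0$. There are integers $n_i$, not all zero, with $|n_i|\leq2Z^2$ and $\sum_{i=1}^3n_ic_i=0$. Then
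\[
\sum_{i=1}^3n_i4^{ik^{70}}f_i\equiv0\pmod p.
\]
This is impossible, as the last nonzero term dominates the others and the entries of the sum are less than $p$ in absolute value.

Put $\alpha:=\theta D_2Q\xi$. By avoiding $O(rZ^4)<\sqrt p/2$ lines, we find $\xi$ satisfying (\ref{onto}) as well as
\begin{align}
fP_i\xi&\neq0\quad\text{for all small }f\text{ and }0\leq i\leq r,\label{nd1}\\
f\xi+c\alpha&\neq0\quad\text{for all small }(f,c).\label{nd2}
\end{align}
By (\ref{epoch}) and (\ref{onto}), we can choose the digits such that the main stage sends $(\xi,\alpha)$ to
\begin{equation}\label{after}
(Q\xi,\ \theta^{-1}D_1^{-1}\xi)=\theta^{-1}(D_2^{-1}\alpha,\ D_1^{-1}\xi).
\end{equation}
The whole circuit then sends $(x,a)=(\xi,\alpha)$ to itself.

\step{Step 5: A fixed state}
Let $U$ be the space of states with $x=a=0$ and $\mu=0$. The circuit restricts to an automorphism $\Phi$ of $U$ that does not depend on the signs. We claim that $1-\Phi$ is invertible over $\F_p$.

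On $U$, the circuit agrees with the matrix $F$ obtained by omitting the bulk gates and taking all signs positive. This matrix is stochastic, and positive by Lemma \ref{stir}. By Perron's theorem, its characteristic polynomial $\chi$ satisfies $0<|\chi'(1)|\leq2^{W+1}$. By the Cauchy--Binet formula, all minors of $F$ lie in $6^{-O(L/\log L)}\Z$, and hence so does $\chi'(1)$. Thus $\chi'(1)\neq0$ in $\F_p$, and $F$ fixes only the constant states. The only one of these in $U$ is $0$, which proves the claim.

Consequently, for each choice of signs, there is exactly one fixed state over $\F_p$ with $(x,a)=(\xi,\alpha)$ and $\mu=0$.

\step{Step 6: Injectivity}
Choose all signs at random. As $|H|\leq11L$, it suffices to show that two given vertices $u\neq v$ receive the same label with probability at most $L^{-3}$. One of the three randomizers, $R_\epsilon$, creates neither of them. Fix the signs of the other two, and shift the circuit cyclically so that it ends with $R_\epsilon$. It then has the form $R_\epsilon\circ E$. We keep the notation $U$ and $\Phi$ for the shifted circuit, and denote its fixed state by $z_\epsilon$. The difference of the labels of $u$ and $v$ is $\lambda(z_\epsilon)$, where $\lambda$ is a linear form over $\Z[1/6]$ that is independent of $\epsilon$.

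First, assume that $\lambda$ does not vanish on $U$ over $\F_p$. We have
\[
z_\epsilon-z_+=(1-\Phi)^{-1}(R_\epsilon-R_+)Ez_+,
\]
and $x_1,a_1$ are nonzero at $Ez_+$ by (\ref{nd2}) and (\ref{after}). Lemma \ref{random}, with $\phi=\lambda\circ(1-\Phi)^{-1}$, gives the desired bound.

Now assume that $\lambda$ vanishes on $U$ over $\F_p$. We show that the two labels are always distinct. The space $U'=\{x=a=0\}$ is the sum of $U$ and the constants, so $\lambda$ vanishes on it. At the start of the shifted circuit, $U'$ is spanned by vectors with entries $0$ and $1$. On these the bulk gates act trivially, so $\lambda$ takes values in $[-1,1]\cap6^{-O(L/\log L)}\Z$. Hence $\lambda$ vanishes on $U'$ over $\Q$ as well.

Say that $u$ is created first, during a certain move, multiplier or gate on spare wires. Consider the state, just before this operation, that is $1$ on a spare wire not involved in it and $0$ elsewhere. All its signals vanish, and all operations act invertibly on the signals, so it comes from a state in $U'$. It gives $u$ the label $0$, whereas every vertex created after a further complete stir gets a positive label. So no complete stir lies between this operation and the creation of $v$. This means that $u$ and $v$ belong to a stretch of the cyclic circuit that runs from the beginning of one stir to the end of the next.

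Let $S$ be the size of this stretch. By Lemma \ref{basic}(1), the difference of the labels is a nonzero form in the state at its beginning, with coefficients in $[-1,1]\cap6^{-O(S)}\Z$. It vanishes where $x=a=0$, so it equals $fx+ca$ for a rational vector $(f,c)\neq0$. The numbers $f_\kappa$, $c_\nu$ and $2^{k^3}c_\nu$ are among its coefficients. There are two cases.
\begin{itemize}
\item The stretch contains the blocks of an epoch. Then $S=O(k^2)$, which forces $c=0$. At the beginning of the stretch, $x$ is a nonzero multiple of some $P_i\xi$. Clearing denominators and applying (\ref{nd1}), we see that the labels differ.
\item The stretch contains the closing stage or lies in the final stage. Then $S=O(k^{30})$. At its beginning, $(x,a)$ is a nonzero multiple of $(D_2^{-1}\alpha,D_1^{-1}\xi)$ or of $(\xi,\alpha)$. Clearing denominators and applying (\ref{nd2}), we see that the labels differ.\qedhere
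\end{itemize}
\end{proof}

\begin{proposition}\label{medium}
Let $q$ be a power of a large prime $p$. Every $H$ with $|H|\leq q/\log^2q$ and $\|H\|\geq L+C_1L/\log L$ has a midpoint labeling in $\F_q$.
\end{proposition}

\begin{proof}
By Proposition \ref{small}, we may assume that $m:=|H|>11L$. Set $t:=\lceil2L\rceil$, so that $6tm<q$. Proposition \ref{small} applies to every union of cycles with between $t$ and $5t$ vertices.

Shorten each cycle of length at least $3t$ by a multiple of $2t$, to a length in $[t,3t)$. Group the cycles of the resulting graph into subgraphs with between $t$ and $5t$ vertices, and label each of them. At most $5tm$ translations make the labels of one subgraph meet those of the earlier ones, so we can make the label sets disjoint.

It remains to lengthen a given cycle by $2t$. Let $a,b$ be the labels of one of its edges. Take a midpoint labeling of a $t$-cycle in $\F_p$, normalized by an affine map so that some edge has labels $0,1$. For $u,w\in\F_q$, form two copies of it by means of the maps
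\[
\lambda\mapsto\lambda w+(1-\lambda)(a+u),\qquad\lambda\mapsto\lambda(w+u)+(1-\lambda)(b-u).
\]
Replace the edges $\{a,b\}$, $\{w,a+u\}$, $\{b-u,w+u\}$ by $\{a+u,b-u\}$, $\{w+u,a\}$, $\{b,w\}$. This merges the three cycles and preserves the midpoints.

The $2t$ new labels are nonconstant affine functions of $(u,w)$. They are distinct functions, because the coefficient of $w$ is $\lambda$, and the two images of $\lambda$ differ by $(2-3\lambda)u+(1-\lambda)(a-b)$. So at most $(2tm+4t^2)q<q^2$ pairs $(u,w)$ lead to a repeated label.
\end{proof}

\section{Graphs with many vertices}\label{sec5}

\begin{proposition}\label{large}
Let $n$ be a sufficiently large odd prime power. Every $H$ with $n/\log^2n\leq|H|\leq n$ has a midpoint labeling in $\F_n$.
\end{proposition}

The proof uses Montgomery's distributive absorption. The idea of absorbing pairs $\{g,-g\}$ is due to M\"uyesser and Pokrovskiy \cite{MP}, and our overall plan follows \cite{Muy,MP}.

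\subsection{Auxiliary results}

\begin{lemma}[Montgomery {\cite[Lemma 10.7]{Mon}}]\label{template}
For all large $h$, there is a bipartite graph of maximum degree at most $100$ with classes $X$ and $Y\sqcup Z$, where $|X|=3h$ and $|Y|=|Z|=2h$, such that $X$ can be perfectly matched to $Y\cup Z'$ for every $h$-subset $Z'$ of $Z$.
\end{lemma}

\begin{lemma}\label{nibble}
For each $K$, there is a $c\in(0,1/3)$ such that the following holds for large $n$. Consider a hypergraph with at most $3n$ vertices, whose edges, possibly repeated, have between $2$ and $K$ vertices and carry nonnegative weights with sum $\omega$. Assume that the edges through any vertex have total weight at most $1$, and those through any two vertices at most $n^{-1/3}$. Then there is a matching with at least $\omega-n^{1-c}$ edges.
\end{lemma}

\begin{proof}
We use a theorem of Molloy and Reed \cite[Theorem 2]{MR}, in the form given in \cite[Section 2]{EGJ}. For fixed $r$ and large $\Delta$, an $r$-uniform hypergraph with degrees at most $\Delta$ and codegrees at most $\Delta^{1/2}$ decomposes into at most $\Delta+\Delta^{1-1/(2r)}\log^5\Delta$ matchings.

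Keep each edge independently, with probability $n^{1/3}$ times its weight. Set $\Delta:=n^{1/3}+n^{2/9}$. By Chernoff's inequality, with positive probability the degree and codegree conditions hold and at least $n^{1/3}\omega-n$ edges are kept. Pad each edge to size $K+1$ with new vertices of its own, and take the largest matching of the decomposition.
\end{proof}

On each cycle of $H$ of length at least $6$, choose vertices, called \emph{anchors}, that cut it into arcs with between $6$ and $11$ edges. A \emph{piece} is such an arc or a cycle of length at most $5$. Its \emph{inner vertices} are those that are not anchors. Each piece has a \emph{site}: three consecutive inner vertices, none adjacent to an anchor.

The \emph{values} of a labeled piece are of two \emph{kinds}: the labels of its inner vertices (kind $1$) and the midpoints of its edges (kind $2$). In this section, a \emph{form} is an affine function of variables ranging over $\F_n$ whose linear part has coefficients in the prime field.

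\begin{lemma}\label{switch}
Let $1\leq d\leq100$, let $s,t_1,\ldots,t_d\in\F_n$, and let $\kappa\in\{1,2\}$. Given $2d^3$ pieces with labeled anchors, there is a list $\mathcal F$ of nonconstant forms, each of a specified kind, with the following properties.
\begin{enumerate}
\item For each $j\leq d$, the pieces have a labeling whose values are the members of $\mathcal F$ together with $t_j$ and $s-t_j$, the last two being of kind $\kappa$.
\item If two members $F,F'$ have proportional linear parts, then for some $\lambda\in\{\pm1,\pm2,\pm\frac12\}$, the form $F-\lambda F'$ is a fixed nonzero scalar times one of the following: $t_i$, $s-t_i$, $t_i-t_{i'}$ with $i\neq i'$, or an anchor label.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\kappa=2$, then double $s$ and all $t_i$ first. Given $j$, set $\tau_0:=t_j$, and for $1\leq i<d$, set $\tau_i:=t_i$ if $i<j$ and $\tau_i:=t_{i+1}$ otherwise. So the $\tau_i$ are a permutation of the $t_i$.

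Index the sites by the points of two cubes $(\Z/d\Z)^3$, marked $+$ and $-$. The \emph{level} $i\in\{0,\ldots,d-1\}$ of a point is its coordinate sum. Give each axis-parallel line its own variable. For a site of level $i$ in the cube $\pm$, let $w_1,w_2,w_3$ be the variables of the lines through it. Label its middle vertex $w_1\pm\tau_i$, and its other two vertices $w_2-w_1$ and $w_3-w_1$. Its two edges then have midpoints $(w_2\pm\tau_i)/2$ and $(w_3\pm\tau_i)/2$. Label all other inner vertices by new variables. Each line contains one site of each level, so the list of values does not depend on $j$.

Now pick one line of direction $\kappa$ in each cube. At the two sites of level $0$ on these lines, replace $w_\kappa$ by $0$ in the cube $+$ and by $s$ in the cube $-$. At the two sites of level $i>0$, replace it by $b_i$ and $b_i+t_i+t_{i+1}$ respectively, where $b_i$ is a new variable. On these two lines, $w_\kappa\pm\tau_i$ equals $t_j$ and $s-t_j$ at level $0$. At level $i>0$, it equals $b_i+t_i$ and $b_i+t_{i+1}$ in some order. This gives statement (1).

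For statement (2), the members involving a single variable are, up to a factor $\pm1$ or $1/2$, as follows:
\begin{itemize}
\item $w+t_i$ and possibly $w$, for the variable $w$ of a line in the cube $+$;
\item $w-t_i$ and possibly $w-s$, for the variable $w$ of a line in the cube $-$;
\item $b_i+t_i$ and $b_i+t_{i+1}$;
\item $w$ and possibly $w+a$, for a vertex $w$ outside the sites and an adjacent anchor $a$.
\end{itemize}
Two sites share at most one variable. It follows that every other member is determined by the set of its variables, with one exception: for $\kappa=2$, a triangle may give the linear parts $w_3-w_1$ and $w_3/2-w_1$. These are not proportional.
\end{proof}

The values of a piece whose inner vertices are labeled by distinct variables also satisfy statement (2). We call such a piece \emph{freely labeled}.

\subsection{Proof of Proposition \ref{large}}

Set $m:=|H|$ and $h:=\lfloor m/10^9\rfloor$. Let $K:=10^8$, and take $c$ from Lemma \ref{nibble}.

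\step{Step 1: Setting up}
There are at least $m/11$ pieces, and they have boundedly many shapes. Choose $\lceil n^{1-c/2}\rceil$ pairs of pieces, called \emph{twins}, such that all these pieces have the same shape and no two share an anchor. Let $2e_\kappa$ be their total number of values of kind $\kappa$. Set aside three further \emph{special} pieces. In the graph of Lemma \ref{template}, choose $Z_0\subseteq Z_1\subseteq Z_2\subseteq Z$ with $|Z_0|=h$ and $|Z_\kappa|=h+e_\kappa$.

Enumerate $\F_n^*$ uniformly at random as $g_1,-g_1,g_2,-g_2,\ldots$. Let $S$ consist of the $\pm g_j$ with $j\leq m/2$, together with $0$ if $m$ is odd. We will use each element of $S$ once as a label and once as a midpoint.

Identify $Y\cup Z_2$ with a fixed set of indices $j\leq m/2$. Label the anchors injectively by elements $\pm g_j$, where $j$ ranges over a further fixed set $I$ of such indices. Do this so that corresponding anchors of twins have opposite labels, and at most one element $\pm g_j$ with $j\in I$ is left unused. Set
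\begin{gather*}
V_1:=\{\pm g_j:j\leq m/2,\ j\notin Y\cup Z_1\cup I\},\qquad V_2:=\{\pm g_j:j\leq m/2,\ j\notin Y\cup Z_2\},\\
R:=\{\pm g_j:j\in Z_0\}.
\end{gather*}
These three sets have size $n^{1-o(1)}$.

For each $x\in X$ and each $\kappa$, form an \emph{absorber} from unused pieces by Lemma \ref{switch}. Here $s=0$, and the $t_i$ are the $g_j$ with $j\in Y\cup Z_\kappa$ adjacent to $x$. A \emph{job} is the list $\mathcal F$ of an absorber, or the list of values of one of the remaining pieces, freely labeled.

The jobs contain $|V_\kappa|+O(1)$ forms of kind $\kappa$ altogether. Each job involves boundedly many $g_j$, and each $g_j$ is involved in boundedly many jobs. By Lemma \ref{switch}(2), the members of a job are pairwise linearly independent when viewed as linear forms in the variables and the $g_j$.

\step{Step 2: The reservoir}
With probability $1-o(1)$, the following holds.
\begin{itemize}
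\item[(R)] Given at most $K$ nonconstant forms and at most $n^{1-c/3}$ forbidden elements, the variables can be chosen such that all forms take non-forbidden values in $R$, and an equation $F=\pm F'$ between two of them holds only if it holds identically.
\end{itemize}
Indeed, restricting to a random line keeps the forms nonconstant and creates no identity $F=\pm F'$, with probability $1-O(1/n)$. So it suffices to treat the $n^{O(1)}$ lists of at most $K$ functions $w\mapsto aw+b$ with $a\in\F_n^*$ and $b\in\F_n$. For each list, the number of $w$ for which all values lie in $R$ has expectation $n^{1-o(1)}$. It changes by $O(1)$ if one pair $\pm g$ in $R$ is exchanged. By Azuma's inequality, it is at least half its expectation, except with probability $\exp(-n^{1-o(1)})$. The other requirements exclude only $O(n^{1-c/3})$ values of $w$.

\step{Step 3: Placing almost all jobs}
Call an assignment of the variables of a job $J$ \emph{valid} if its forms take distinct values and those of kind $\kappa$ take values in $V_\kappa$. Define a hypergraph on the disjoint union of $V_1$, $V_2$ and the set of jobs. Each valid assignment gives an edge, consisting of $J$ and these values. If $J$ has $v$ variables and $r_\kappa$ forms of kind $\kappa$, then give this edge the weight $1/(n^v\pi_J)$, where
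\[
\pi_J:=(|V_1|/n)^{r_1}(|V_2|/n)^{r_2}=n^{-o(1)}.
\]
Let $d(u)$ be the total weight at a vertex $u$.

Reveal the $g_j$ involved in one or two jobs; their joint distribution is within $O(1/n)$ of that of independent uniform elements. Take boundedly many nonzero elements that are distinct up to sign from each other and from these $g_j$. The probability that they lie in prescribed sets $V_\kappa$ is the product of the densities, up to $O(1/n)$.

The distinctness assumption holds with probability $1-O(1/n)$ for the values of one random assignment of a job, or of two independent ones. Hence $\mathbb E(d(J)-1)^2\leq n^{-1+o(1)}$, and $\mathbb E\sum_{u\in V_\kappa}d(u)$ differs from $|V_\kappa|$ by at most $n^{o(1)}$.

Next, let $F\in J$ and $F'\in J'$ be of kind $\kappa$, where $J$ and $J'$ involve no common $g_j$. This excludes only $O(n)$ pairs $(F,F')$. Choose $u\in\F_n$ uniformly, and then choose assignments uniformly subject to $F=F'=u$. By pairwise linear independence, each other form of $J$ is, up to an error $O(1/n)$, uniformly distributed given $u$ and all data of $J'$, and vice versa. So the distinctness assumption holds again, with $u$ counted once. Both assignments are therefore valid with probability $\pi_J\pi_{J'}n/|V_\kappa|+O(1/n)$. Dividing by $n\pi_J\pi_{J'}$ and summing over all $(F,F')$, we find that $\mathbb E\sum_{u\in V_\kappa}d(u)^2$ also differs from $|V_\kappa|$ by at most $n^{o(1)}$.

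Altogether, $\mathbb E\sum_u(d(u)-1)^2\leq n^{o(1)}$. By the Cauchy--Schwarz and Markov inequalities, with probability $1-o(1)$ we have
\begin{equation}\label{degrees}
\sum_u|d(u)-1|\leq n^{2/3}.
\end{equation}

We turn to the weight through two vertices. For a job and an element, it is at most $n^{-1+o(1)}$. For two elements $u,u'$, the pairs of forms with independent linear parts contribute at most $n^{-1+o(1)}$ in total. A pair $F,F'$ as in Lemma \ref{switch}(2) contributes at most $n^{-1+o(1)}$, and it contributes only if the constant $F-\lambda F'$ equals $u-\lambda u'$. There are $O(n)$ such constants, and the expected number of coincidences between them is $O(n)$. So, with probability $1-o(1)$, no value occurs more than $n^{3/5}$ times among them. Then the weight through any two vertices is at most $n^{-1/3}$.

Fix an enumeration with this property that also satisfies (R) and (\ref{degrees}). Scaling down the weights at the vertices with $d(u)>1$ loses a total weight of at most $n^{2/3}$. Lemma \ref{nibble} now places all but $O(n^{1-c})$ jobs with no repeated value of either kind. All but $O(n^{1-c})$ elements of each $V_\kappa$ are used.

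\step{Step 4: The other jobs and the special pieces}
From now on, whenever we apply (R), we forbid the elements of $R$ used so far, together with their negatives. There will be $O(n^{1-c/2})$ of these.

Place the remaining jobs by (R). Do the same with the first special piece, freely labeled if $m$ is even. If $m$ is odd, give its site the labels $0,w,-w$ instead, so that $0$ is used once in each kind. Label the other two special pieces freely, subject to the one condition that all labels used so far, including those of the anchors, have sum $0$. These two pieces have at least six variables, while each of their forms involves at most two. So the forms stay nonconstant and those of the same kind stay distinct, and (R) applies.

Fix a kind $\kappa$. The values still to be supplied are the $2e_\kappa$ values of the twins and one pair $\pm t_j$ for each of the $3h$ absorbers of kind $\kappa$. So $2e_\kappa+6h$ elements of $S$ are unused in kind $\kappa$. Call a pair $\pm g_j$ with $j\in Y\cup Z_\kappa$ \emph{intact} if both its members are unused, and call the other unused elements \emph{left over}. The left-over elements are nonzero, and their number is even and $O(n^{1-c})$.

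Their sum is $0$. For $\kappa=1$, this holds by construction. For $\kappa=2$, complete each absorber by any of its pairs $\pm t_j$, which changes no sum. The sum of the midpoints used is then the sum of the labels used, minus half the sum of the anchor labels at the ends of the twins. Both sums vanish.

\step{Step 5: Covering the left-over elements}
Let $a_1,\ldots,a_4$ be distinct nonzero elements with sum $0$ that are unused in kind $\kappa$. Order them so that $a_1+a_3\neq0$. Apply Lemma \ref{switch} to the first members of $16$ pairs of twins, with $d=2$, $t_1=a_1$, $t_2=-a_3$ and $s=a_1+a_2$. The forms in $\mathcal F$ are distinct up to sign. Choose the variables by (R), forbidding also the $\pm a_i$. Give these pieces the first labeling, and give their twins the negative of the second labeling. This uses $a_1,\ldots,a_4$, and otherwise only whole pairs $\pm g$ from $R$. We say that we have \emph{covered} the quadruple.

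If at least four elements are left over in kind $\kappa$, then choose four of them, ordered so that $a_1+a_2\neq0\neq a_3+a_4$. If their sum is $0$, cover them. Otherwise, apply (R) to the three forms
\[
w,\qquad w':=-w-a_1-a_2,\qquad w'':=w-a_3-a_4,
\]
which are distinct up to sign, and cover $\{a_1,a_2,w,w'\}$ and $\{a_3,a_4,-w,w''\}$. The four elements are then replaced by the two left-over elements $-w'$ and $-w''$. If exactly two elements are left over, then they are opposite, and we cover them together with an unused pair from $R$.

Each step reduces the number of left-over elements and keeps their sum equal to $0$. So $O(n^{1-c})$ pairs of twins dispose of all of them, in both kinds. For each remaining pair of twins, place the first member by (R), freely labeled, and give the second member the negative labels.

\step{Step 6: Absorption}
In each kind $\kappa$, exactly $6h$ elements are now unused, and they form intact pairs. The pairs indexed by $Y$ have not been touched. So the intact pairs are indexed by $Y\cup Z'$ for an $h$-subset $Z'$ of $Z_\kappa$. Match $X$ to $Y\cup Z'$ by Lemma \ref{template}, and give each absorber the labeling that uses the pair matched to it. This is a midpoint labeling of $H$ with label set $S$.\qed

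\section{Proof of Theorem \ref{main}}\label{sec6}

Let $H$ be the graph of the nontrivial cycles of $\gamma$. Statement (1) is Proposition \ref{lower}.

For statement (2), fix $p_0$ such that Proposition \ref{medium} holds for $p\geq p_0$ and Proposition \ref{large} holds for $n\geq p_0$. If $p\geq p_0$ and $C\geq C_1$, then one of these two propositions provides a midpoint labeling of $H$ in $\F_q$.

Now assume that $p<p_0$. By increasing $C$, we may assume that $|H|$ exceeds any given constant. Let $n$ be the least power of $p$ with $n\geq|H|$. Then $n\leq q$ and $|H|>n/p_0\geq n/\log^2n$. So $H$ has a midpoint labeling in $\F_n$ by Proposition \ref{large}. The additive group of $\F_n$ embeds into that of $\F_q$, which completes the proof.\qed

\section{Concluding remarks}\label{sec7}

Theorem \ref{main} stops short of a full classification, since it does not decide the types with
\[
\log_2p\leq\|\gamma\|<\log_2p+O(\log p/\log\log p).
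\]
The lower end of this window can be attained. If $-2$ has order $\ell\geq3$ modulo $p$, then the powers of $-2$ form a midpoint labeling of an $\ell$-cycle. For a prime $p=(2^\ell+1)/3>3$, such as $11$ or $43$, this gives $\|\gamma\|=\lceil\log_2p\rceil$. It would be interesting to know whether the width of the window can be reduced to $O(\log\log p)$.

We have not computed the constant $C$, and our arguments require odd characteristic. For small fields, for even $q$, and whenever an explicit formula for the complete mapping is wanted, the constructions of Bors and Wang \cite{BWb} give information that Theorem \ref{main} does not.

\end{document}
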